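\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\Lb}{\mathfrak{b}}
\newcommand{\Lf}{\mathfrak{f}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
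\newcommand{\Om}{\Omega}
\newcommand{\ra}{\rightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Rigid Lie algebras with center]{Rigid solvable Lie algebras with non-trivial center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the center of rigid complex Lie algebras. We show that a solvable rigid Lie
algebra need not be complete, which disproves a conjecture attributed to Carles.
For all $c\ge 1$ and $n\ge 12c$ we construct via extensions a solvable Lie algebra $\Lg$
of dimension $n$ with $H^2(\Lg,\Lg)=0$ whose center has dimension $c$. We also present
a rigid Lie algebra with nilpotent radical which is not perfect and has no abelian
direct factor. Thus two exceptional cases allowed by Carles' structure theorem for
rigid Lie algebras really occur.
\end{abstract}

\maketitle

\section{Introduction}

Rigid Lie algebras appear in deformation theory and in the geometry of the variety
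$\mathcal{L}_n$ of Lie brackets on $\C^n$. A Lie algebra is rigid if its isomorphism
class is open in $\mathcal{L}_n$, so that the closure of this class is an irreducible
component. By a theorem of Nijenhuis and Richardson \cite{NR} the condition
$H^2(\Lg,\Lg)=0$ is sufficient for rigidity. It is not necessary \cite{RIC}. It holds for
semisimple Lie algebras and for their Borel subalgebras \cite{LL}. Goze and Ancochea
developed a method for finding solvable rigid Lie algebras from systems of weights, and
classified them up to dimension $8$, see \cite{GA1}, \cite{GA2}.

The general structure theory is due to Carles \cite{CAR}, see also the survey \cite{AC}.
He proved that a rigid Lie algebra $\Lg$ with non-nilpotent radical is complete, that is,
has no center and no outer derivations, provided that $[\Lg,\Lg]$ has codimension at
least $2$. For codimension $1$ his theorem only gives $\dim \Der(\Lg)=\dim \Lg$.
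The assertion that a solvable rigid Lie algebra of dimension greater than $1$ always has
trivial center is commonly attributed to him as a conjecture. For a nilpotent radical his
theorem lists the perfect Lie algebras, their direct products with $\C$, and a residual
third class. The solvable members of this class would be the rigid nilpotent Lie algebras
of Vergne's conjecture \cite{VER}, which is not our subject. We have found no example in
the literature of any Lie algebra in the third class.

We settle both points. Carles' conjecture fails in every dimension $n\ge 12$, and the
center can have any dimension between $1$ and $n/12$. The third class is not empty.
All our examples satisfy $H^2(\Lg,\Lg)=0$.

The method has a parallel in the work of Burde and Dekimpe on affine and Novikov structures
\cite{BD}. They write a Lie algebra as an extension with abelian kernel and ask which
structures lift from the quotient. They then split off from the coefficient module a
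summand whose cohomology vanishes, so that only the part of weight zero has to be
considered. We apply two similar steps to derivations and deformations. The new ingredient
is the choice of the quotient, a product of two nilpotent Lie algebras whose weights have
opposite signs. Its mixed deformations have nonzero weight and drop out. A central
extension of weight zero then creates the center, and at the same time prevents all but
one of the gradings from lifting.

We proceed as follows. Section $2$ recalls Carles' theorem, gives the reduction to weight
zero and displays an example of dimension $12$. In Section $3$ we study two families of
graded nilpotent Lie algebras. In Section $4$ we join them by a central extension and
obtain the solvable examples, see Theorem \ref{main}. In the last section a semisimple
Lie algebra takes over the role of the grading. This yields a Lie algebra in the third
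class, see Theorem \ref{third}.

\section{Rigid and complete Lie algebras}

All Lie algebras and modules are complex and finite-dimensional.

\begin{defi}
A Lie algebra $\Lg$ of dimension $n$ is called {\it rigid} if its $GL_n(\C)$-orbit is
Zariski open in $\mathcal{L}_n$. It is called {\it complete} if
$H^0(\Lg,\Lg)=H^1(\Lg,\Lg)=0$.
\end{defi}

We will use that $H^2(\Lg,\Lg)=0$ implies rigidity \cite{NR}. The next result is quoted
from \cite{CAR} to fix the questions. Our proofs do not depend on it.

\begin{thm}[Carles]\label{carles}
Let $\Lg$ be a rigid Lie algebra.
\begin{itemize}
\item[(1)] If the radical of $\Lg$ is not nilpotent, then $\dim\Der(\Lg)=\dim\Lg$. If in
addition $\dim \Lg/[\Lg,\Lg]>1$, then $\Lg$ is complete.
\item[(2)] If the radical of $\Lg$ is nilpotent, then either $\Lg$ is perfect, or $\Lg$ is
the direct product of $\C$ and a perfect Lie algebra, or $\Lg$ belongs to a third class:
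it is not perfect, has no nonzero abelian direct factor, and all its semisimple
derivations are inner.
\end{itemize}
\end{thm}

Let $\Ln$ be an ideal of $\Lg$. An alternating map $\phi\colon\Ln\times\Ln\ra\Lg$ is a
$2$-cocycle if
\begin{equation}\label{cocycle}
\sum_{\rm cyclic}\bigl([u,\phi(v,w)]+\phi(u,[v,w])\bigr)=0
\end{equation}
for all $u,v,w\in\Ln$. The coboundary of a linear map $\theta\colon \Ln\ra\Lg$ is
\begin{equation}\label{coboundary}
\delta\theta(u,v)=[u,\theta v]-[v,\theta u]-\theta([u,v]).
\end{equation}

A module over a nilpotent Lie algebra is the direct sum of a nilpotent module and a module
without cohomology \cite[Proposition 5.3]{BD}. We need only the simplest case of this,
together with its analogue for semisimple Lie algebras.

\begin{lem}\label{reduction}
\begin{itemize}
\item[(1)] Let $\Lg=\C t\ltimes\Ln$ with $\ad t$ diagonalizable, and denote the kernel of
$t$ on a module by the subscript $0$. Then
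\[
H^p(\Lg,\Lg)\cong H^p(\Ln,\Lg)_0\oplus H^{p-1}(\Ln,\Lg)_0 .
\]
\item[(2)] Let $\Lg=(\Ls\times\C x)\ltimes\Ln$ with $\Ls$ semisimple. If
$H^1(\Ln,\Lg)^{\Ls}$ and $H^2(\Ln,\Lg)^{\Ls}$ vanish, then $H^2(\Lg,\Lg)=0$.
\end{itemize}
\end{lem}

\begin{proof}
We use the Hochschild-Serre spectral sequence \cite{HS}. In (1) the module
$H^q(\Ln,\Lg)$ is the sum of $H^q(\Ln,\Lg)_0$ and a submodule on which $t$ is invertible.
The latter has no $\C t$-cohomology. The former contributes one copy of itself in each of
the degrees $0$ and $1$.

In (2) put $\Lp=\Ls\ltimes\Ln$. Whitehead's lemmas give
$H^q(\Lp,\Lg)\cong H^q(\Ln,\Lg)^{\Ls}=0$ for $q=1,2$. Since $\Lp$ is an ideal of
codimension $1$, it follows that $H^2(\Lg,\Lg)=0$.
\end{proof}

Here is the smallest of the Lie algebras to be constructed.

\begin{ex}\label{twelve}
Let $\Lg$ have the basis $(t,u_1,\ldots,u_5,v_1,\ldots,v_5,z)$ and the brackets
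\begin{align*}
[u_1,u_i]&=u_{i+1}, & [v_1,v_i]&=v_{i+1}, && 2\le i\le 4,\\
[u_2,u_3]&=u_5, & [v_2,v_3]&=v_5, \\
[u_1,v_1]&=z, & [u_2,v_2]&=-z, \\
[t,u_i]&=iu_i, & [t,v_i]&=-iv_i, && 1\le i\le 5.
\end{align*}
Then $\Lg$ is solvable and $z$ is central. We will see in Proposition \ref{glue} that
$H^2(\Lg,\Lg)=0$.
\end{ex}

\section{Two families of graded nilpotent Lie algebras}

Fix integers $k\ge 0$, $r\ge 4k+2$ and $s\in\{2r+1,2r+2\}$. Put
\[
G=\{2r+4j \mid 1\le j\le k\},\qquad \Ga=\{1,r\}\cup G .
\]
All brackets not listed below, and not given by skew-symmetry, are zero.

\begin{defi}
The algebra $\Lm$ has a basis of vectors $u_i$, where $i=1$, $r\le i\le 2r+1$, $i\in G$
or $i-1\in G$. Its brackets are
\begin{align*}
[u_1,u_i]&=u_{i+1}, && r\le i\le 2r \text{ or } i\in G,\\
[u_r,u_{r+1}]&=u_{2r+1},\\
[u_i,u_j]&=(-1)^{i-r}u_{i+j}, && r\le i,j\le 2r,\quad i+j-1\in G.
\end{align*}
The algebra $\Lm'$ has a basis of vectors $v_i$, where $i=1$, $r\le i\le s$ or $i\in G$.
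Its brackets are
\begin{align*}
[v_1,v_i]&=v_{i+1}, && r\le i<s,\\
[v_r,v_j]&=v_{r+j}, && r<j\le s-r.
\end{align*}
\end{defi}

Both algebras are graded by the index. Each degree occurs once and is at most $3r$.
Hence the Jacobi identity needs checking only for triples containing $u_1$, respectively
$v_1$. In $\Lm$ nonzero terms arise only for $(u_1,u_i,u_j)$ with $i+j\in G$, and then
$[u_{i+1},u_j]+[u_i,u_{j+1}]=0$. In $\Lm'$ they arise only for $(v_1,v_r,v_{r+1})$ with
$s=2r+2$, and then $[v_1,v_{2r+1}]=[v_r,v_{r+2}]$. So $\Lm$ and $\Lm'$ are nilpotent Lie
algebras, with
\[
\dim\Lm=r+2k+3,\qquad \dim\Lm'=s-r+k+2 .
\]
They are minimally generated by the $u_\ga$, respectively the $v_\ga$, with $\ga\in\Ga$.
We denote the corresponding elements of the dual bases by $u^\ga$ and $v^\ga$.

The Lie algebra $\Lm'$ is the direct product of $\Lf=\langle v_1,v_r,\ldots,v_s\rangle$ and
the abelian Lie algebra $\langle v_\ga\mid\ga\in G\rangle$. The factor $\Lf$ is one of the
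familiar filiform Lie algebras of rank one, see \cite{GA2}. The alternating brackets in
$\Lm$ are cocycles of the kind used by Vergne \cite{VER}.

Let $T$ and $T'$ be the spaces of derivations of degree $0$ of $\Lm$ and $\Lm'$.
Define $E\in T$ by $Eu_i=iu_i$. Let $E'\in T'$ multiply $v_i\in\Lf$ by $i$ and vanish on
the abelian factor. For $\ga\in G$ let $P_\ga\in T'$ be the projection onto $\C v_\ga$.

\begin{lem}\label{derivations}
We have $T=\C E$, and $T'$ has the basis $E'$, $P_\ga$ with $\ga\in G$. Neither $\Lm$ nor
$\Lm'$ has a nonzero derivation of degree $-w$ with $w\in\Ga$.
\end{lem}

\begin{proof}
A derivation of degree $0$ is diagonal, say with eigenvalues $\theta_i$. The two
expressions for the vector of degree $2r+1$ give
$\theta_r+(r+1)\theta_1=2\theta_r+\theta_1$. Thus $\theta_i=i\theta_1$ on the subalgebra
generated in the degrees $1$ and $r$. In $\Lm$ this subalgebra contains
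$u_{\ga+1}=[u_1,u_\ga]$ for $\ga\in G$, so that also $\theta_\ga=\ga\theta_1$. In $\Lm'$ the
$\theta_\ga$ with $\ga\in G$ are arbitrary.

Let $D$ be a derivation of degree $-w$. The argument is the same for both algebras, and we
write it for $\Lm$. Clearly $Du_1=0$. Also $Du_r=0$, except possibly for $r=2$, $w=1$ and
$Du_2=\ka u_1$. In that case $Du_{i+1}=[u_1,Du_i]$ gives $Du_3=Du_4=Du_5=0$, whereas
$Du_5=D[u_2,u_3]=\ka u_4$. So $\ka=0$.

Hence $D$ vanishes on the subalgebra generated by $u_1$ and $u_r$. For $\ga\in G$ it
contains $[u_1,u_\ga]$, and therefore $[u_1,Du_\ga]=0$. The degree $\ga-1$ does not occur.
For $w\in G$ the number $\ga-w$ is a multiple of $4$ smaller than $r$, and does not occur
either. Finally $r<\ga-r<2r$, and $\ad u_1$ is injective in this degree. So $Du_\ga=0$.
\end{proof}

\begin{lem}\label{degreezero}
The parts of degree $0$ of $H^2(\Lm,\Lm)$ and $H^2(\Lm',\Lm')$ vanish.
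\end{lem}

\begin{proof}
Again we use the letter $u$ for both algebras. Let $\phi(u_i,u_j)=p(i,j)u_{i+j}$ be a
cocycle of degree $0$, where $p(i,j)=0$ if the degree $i+j$ does not occur. Note that
$p(1,i)$ can be nonzero only if $[u_1,u_i]\neq 0$. For $i,j\ge r$ the number $p(i,j)$ can
be nonzero only if $i,j\le 2r$.

The coboundary of a diagonal map $\theta$ sends $(u_i,u_j)$ to
$(\theta_i+\theta_j-\theta_{i+j})[u_i,u_j]$. We subtract such a coboundary with
$\theta_1=0$. The differences $\theta_i-\theta_{i+1}$ can be chosen so that all $p(1,i)$
become zero. This leaves one additive constant for the degrees $r,r+1,\ldots,s$ (in $\Lm$,
up to $2r+1$), which we use to make $p(r,r+1)=0$. In $\Lm$ it also leaves one constant for
each pair of degrees $\ga,\ga+1$ with $\ga\in G$, which we use to make $p(r,\ga+1-r)=0$.

Now \eqref{cocycle} gives
\[
[u_1,\phi(u_i,u_j)]=\phi(u_{i+1},u_j)+\phi(u_i,u_{j+1}),\qquad r\le i,j<2r .
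\]
We show by induction on $w$ that $p(i,w-i)=0$ for $r\le i\le w-r$. We may assume that $w$
occurs as a degree. For $i+j=w-1$ the left hand side above vanishes by induction. So the
numbers $p(i,w-i)$ agree up to sign. If $w$ is even, then $p(w/2,w/2)=0$. If $w$ is odd,
then $p(r,w-r)=0$ by our normalization. Hence $\phi=0$.
\end{proof}

For a derivation $D$ and a linear form $\la$ vanishing on the commutator algebra, the cup
product $(\la\wedge D)(y,y')=\la(y)Dy'-\la(y')Dy$ is a $2$-cocycle.

\begin{lem}\label{cup}
Let $\ga\in\Ga$.
\begin{itemize}
\item[(1)] The cocycle $u^\ga\wedge E$ is not a coboundary.
\item[(2)] If $D\in T'$ is nonzero and $v^\ga\wedge D$ is a coboundary, then $\ga\in G$ and
$D\in\C P_\ga$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{coboundary}, in a nilpotent Lie algebra the map
$\delta\theta(y,\cdot)=[\ad y,\theta]+\ad(\theta y)$ has trace zero for every $y$.
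But $(u^\ga\wedge E)(u_\ga,\cdot)$ has trace $\tr E-\ga>0$. This proves (1).

Write $D=\ka E'+\sum_{\be\in G}\ka_\be P_\be$. The adjoint module of $\Lm'$ is the direct
sum of $\Lf$ and the $\C v_\be$. So $\ka v^\ga\wedge E'$ is a coboundary, and each
$\ka_\be v^\ga\wedge v^\be$ is a coboundary with trivial coefficients. The trace argument
gives $\ka=0$. Coboundaries with trivial coefficients vanish on the commuting pair
$(v_\ga,v_\be)$. Hence $\ka_\be=0$ for $\be\neq\ga$.
\end{proof}

\section{Construction of rigid Lie algebras via extensions}

We keep the notation of the previous section. Let $\Lb=\Lm\times\Lm'$. Let $\La$ be the
abelian Lie algebra of dimension $k+1$ spanned by elements $z_\ga$, $\ga\in\Ga$, with the
single relation
\begin{equation}\label{relation}
\sum_{\ga\in\Ga}z_\ga=0 .
\end{equation}
The $2$-cocycle $\Om=\sum_{\ga\in\Ga}(u^\ga\wedge v^\ga)\otimes z_\ga$ defines a central
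extension
\begin{equation}\label{extension}
0\ra\La\ra\Ln\ra\Lb\ra 0 .
\end{equation}
In other words, we add the brackets $[u_\ga,v_\ga]=z_\ga$ to those of $\Lm$ and $\Lm'$.
Define a solvable Lie algebra $\Lg=\C t\ltimes\Ln$ by
\[
[t,u_i]=iu_i,\qquad [t,v_i]=-iv_i,\qquad [t,\La]=0 .
\]
For $k=0$, $r=2$, $s=5$ this is Example \ref{twelve}. The eigenvalues of $t$ will be
called weights. They are positive on $\Lm$ and negative on $\Lm'$.

Let $M$ be a $\Lb$-module with a compatible action of $t$. The Hochschild-Serre spectral
sequence of \eqref{extension}, in weight zero, has the form
\begin{equation}\label{spectral}
E_2^{p,q}=H^p(\Lb,M)_0\otimes\Lambda^q\La^*\;\Longrightarrow\; H^{p+q}(\Ln,M)_0 .
\end{equation}
For $\la\in\La^*$ we have $d_2(\xi\otimes\la)=\pm\,\xi\wedge(\la\circ\Om)$.

\begin{lem}\label{trivial}
We have $H^1(\Ln,\C)_0=0$. The space $H^2(\Ln,\C)_0$ is one-dimensional. It is spanned by
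the classes of the forms $\sum\eta_\ga u^\ga\wedge v^\ga$, and is identified with $\C$ by
taking $\sum\eta_\ga$.
\end{lem}

\begin{proof}
In positive cohomological degree, $H^*(\Lm,\C)$ has only negative weights and
$H^*(\Lm',\C)$ has only positive weights. By the K\"unneth formula $H^1(\Lb,\C)_0=0$, and
the $u^\ga\wedge v^\ga$ form a basis of $H^2(\Lb,\C)_0$. By \eqref{relation} the map
$d_2\colon\La^*\ra H^2(\Lb,\C)_0$ is injective, with image given by $\sum\eta_\ga=0$.
Then also $d_2\colon\Lambda^2\La^*\ra H^2(\Lb,\C)_0\otimes\La^*$ is injective. The claims
follow from \eqref{spectral}.
\end{proof}

\begin{lem}\label{factors}
We have $H^1(\Ln,\Lb)_0=T\oplus T'$ and $H^2(\Ln,\Lb)_0=0$. The class of
$u^1\wedge v^1\wedge E$ in $H^3(\Ln,\Lm)_0$ is nonzero.
\end{lem}

\begin{proof}
As a module, $\Lb$ is the direct sum of $\Lm$ and $\Lm'$. We start with the summand $\Lm$,
for which $H^*(\Lb,\Lm)=H^*(\Lm,\Lm)\otimes H^*(\Lm',\C)$. All weights of
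$H^0(\Lm,\Lm)\otimes H^*(\Lm',\C)$ are positive. The weights of $H^1(\Lm',\C)$ are the
elements of $\Ga$. So $H^1(\Lm,\Lm)\otimes H^1(\Lm',\C)$ has no part of weight zero, by
Lemma \ref{derivations}. Together with Lemma \ref{degreezero} this gives
\[
H^0(\Lb,\Lm)_0=0,\qquad H^1(\Lb,\Lm)_0=T,\qquad H^2(\Lb,\Lm)_0=0 .
\]
By \eqref{spectral} we have $H^1(\Ln,\Lm)_0=T$, and $H^2(\Ln,\Lm)_0$ is the kernel of
\[
d_2\colon T\otimes\La^*\ra H^3(\Lb,\Lm)_0 .
\]
Moreover the image of this map is the kernel of $H^3(\Lb,\Lm)_0\ra H^3(\Ln,\Lm)_0$.

An element of $T\otimes\La^*=\Hom(\La,T)$ is a family $(D_\ga)_{\ga\in\Ga}$ in $T$ with
$\sum D_\ga=0$. Up to sign, its image under $d_2$ is
\begin{equation}\label{dtwo}
\sum_{\ga\in\Ga}[u^\ga\wedge D_\ga]\otimes v^\ga\in H^2(\Lm,\Lm)\otimes H^1(\Lm',\C).
\end{equation}
By Lemma \ref{cup}(1) this vanishes only if all $D_\ga$ vanish. So $H^2(\Ln,\Lm)_0=0$.
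For the same reason \eqref{dtwo} equals $[u^1\wedge E]\otimes v^1$ only if $D_1=E$ and the
other $D_\ga$ are zero. This contradicts $\sum D_\ga=0$, and proves the last claim.

For the summand $\Lm'$ the argument is the same, with the signs of all weights reversed.
Only the injectivity of $d_2$ needs a comment. If $(D_\ga)$ lies in the kernel, then
Lemma \ref{cup}(2) gives $D_1=D_r=0$ and $D_\ga\in\C P_\ga$ for $\ga\in G$. The $P_\ga$ are
linearly independent, so $\sum D_\ga=0$ forces all $D_\ga$ to vanish.
\end{proof}

Next we determine which of the derivations in $T\oplus T'$ lift to $\Ln$.

\begin{lem}\label{lift}
We have $H^1(\Ln,\Ln)_0=\C\ad t$ and $H^2(\Ln,\Ln)_0=0$.
\end{lem}

\begin{proof}
Regard \eqref{extension} as a sequence of $\Ln$-modules. Lemma \ref{trivial} gives
$H^1(\Ln,\La)_0=0$ and $H^2(\Ln,\La)_0\cong\La$. With Lemma \ref{factors} the long exact
sequence becomes
\[
0\ra H^1(\Ln,\Ln)_0\ra T\oplus T'\xrightarrow{\ \partial\ }\La\ra H^2(\Ln,\Ln)_0\ra 0 .
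\]
Let $D\in T\oplus T'$, with $Du_\ga=\la_\ga u_\ga$ and $Dv_\ga=\la'_\ga v_\ga$. By
\eqref{coboundary}, $\partial D$ is the class of $\Om(D\,\cdot,\cdot)+\Om(\cdot,D\,\cdot)$.
Hence
\[
\partial D=\sum_{\ga\in\Ga}(\la_\ga+\la'_\ga)z_\ga .
\]
This is zero if and only if $\la_\ga+\la'_\ga$ does not depend on $\ga$. By Lemma
\ref{derivations} we have $\la_r+\la'_r=r(\la_1+\la'_1)$, and $r\neq 1$. So the common
value must be zero. Then $\la'_\ga=-\la_\ga=-\ga\la_1$ for all $\ga$, and $D$ is induced by
$\la_1\ad t$. Thus $\ker\partial$ is one-dimensional. Since $\dim (T\oplus T')=k+2$ and
$\dim\La=k+1$, the map $\partial$ is onto.
\end{proof}

\begin{prop}\label{glue}
The center of $\Lg$ is $\La$. We have $H^1(\Lg,\Lg)\cong\La$ and $H^2(\Lg,\Lg)=0$.
\end{prop}

\begin{proof}
The part of weight zero of $\Lg$ is $\C t\oplus\La$, so $H^0(\Ln,\Lg)_0=\La$. By Lemma
\ref{reduction}(1) it remains to show that $H^1(\Ln,\Lg)_0=H^2(\Ln,\Lg)_0=0$.

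Consider the long exact sequence of $0\ra\Ln\ra\Lg\ra\C\ra 0$ in weight zero. The
connecting map $H^0(\Ln,\C)\ra H^1(\Ln,\Ln)_0$ sends $1$ to $\pm\ad t$. It is onto by Lemma
\ref{lift}. Since $H^1(\Ln,\C)_0=0$, we obtain $H^1(\Ln,\Lg)_0=0$.

Since $H^2(\Ln,\Ln)_0=0$, the space $H^2(\Ln,\Lg)_0$ is the kernel of the connecting map
$H^2(\Ln,\C)_0\ra H^3(\Ln,\Ln)_0$. This map sends the generator $u^1\wedge v^1$ to
$\pm u^1\wedge v^1\wedge\ad t$. The projection $\Ln\ra\Lm$ carries this class to
$\pm u^1\wedge v^1\wedge E$, which is nonzero by Lemma \ref{factors}. So
$H^2(\Ln,\Lg)_0=0$.
\end{proof}

\begin{thm}\label{main}
Let $c\ge 1$ and $n\ge 12c$. There is a solvable Lie algebra $\Lg$ of dimension $n$ with
\[
\dim Z(\Lg)=\dim H^1(\Lg,\Lg)=c,\qquad H^2(\Lg,\Lg)=0 .
\]
In particular, in every dimension $n\ge 12$ there is a solvable rigid Lie algebra which is
not complete.
\end{thm}

\begin{proof}
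Put $k=c-1$ and $s=n-4k-7$, so that $s\ge 8k+5$. Then $r=\lfloor (s-1)/2\rfloor$ satisfies
$r\ge 4k+2$ and $s\in\{2r+1,2r+2\}$. The Lie algebra $\Lg$ constructed above has dimension
\[
1+(r+2k+3)+(s-r+k+2)+(k+1)=n ,
\]
and Proposition \ref{glue} applies.
\end{proof}

\begin{cor}
The nilradical of a solvable rigid Lie algebra need not admit a nonsingular derivation.
In particular it need not admit a positive grading.
\end{cor}

\begin{proof}
The inner derivations of $\Ln$ of weight zero vanish, since $\La$ is central. By Lemma
\ref{lift} the centralizer of $\ad t$ in $\Der(\Ln)$ is therefore $\C\ad t$. So this is a
maximal torus. The semisimple part of any derivation of $\Ln$ is conjugate to a multiple of
$\ad t$, and $\ad t$ vanishes on $\La$.
\end{proof}

\begin{rem}
We have $[\Lg,\Lg]=\Ln$, as Theorem \ref{carles}(1) requires. So the hypothesis on the
codimension in that theorem cannot be removed. We do not know whether $12$ is the least
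dimension of a solvable counterexample.
\end{rem}

\section{The case of a nilpotent radical}

We now turn to the third class in Theorem \ref{carles}(2). There is no torus in the radical
here, and we use a Levi subalgebra to cut down the space of cochains. Levi subalgebras
were used in this way to suppress outer derivations by Sato \cite{SAT} and by Benayadi
\cite{BEN}. As in the previous section, all unwanted gradings are destroyed by identifying
central elements of different degrees.

Take two vertices $\al,\be$ and join them by two paths of lengths $3$ and $5$ without
common inner vertices. Order each path from $\al$ to $\be$. There are eight vertices and
eight edges. If the vertex $i$ has even distance from $\al$, let $V_i=\C^5$ with a
nondegenerate symmetric form, and $\Ls_i=\mathfrak{so}(V_i)$. Otherwise let $V_i=\C^4$ with
a symplectic form, and $\Ls_i=\mathfrak{sp}(V_i)$. Put $\Ls=\prod\Ls_i$.

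For vertices $i<j$ on a common path consider the simple $\Ls$-module
\[
M_{ij}=\Hom(V_j,V_i)\cong V_i\otimes V_j .
\]
The module $W=M_{\al\be}$ belongs to both paths and is counted once. Let $Y$ be a second
copy of $W$, and $x\colon Y\ra W$ the identification. The $M_{ij}$ and $Y$ will be called
{\it blocks}. The {\it ends} of $M_{ij}$ are $i,j$, and those of $Y$ are $\al,\be$.
The eight $M_{ij}$ with $i,j$ adjacent are the {\it edge blocks}. On each edge block and on
$Y$, the product of the forms at the two ends is a symplectic form $\om$.

\begin{defi}
Let $\Ln=\bigoplus M_{ij}\oplus Y\oplus\C z$, where $\Ls$ acts trivially on $z$. The
nonzero brackets are, up to skew-symmetry,
\begin{align*}
[a,b]&=ab, && a\in M_{ij},\ b\in M_{jk},\ i<j<k \text{ on one path},\\
[b,b']&=\om(b,b')z, && b,b' \text{ in the same edge block, or both in } Y.
\end{align*}
\end{defi}

This is a nilpotent Lie algebra. Indeed, $\Ln/\C z$ is obtained from two Lie algebras of
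strictly upper block triangular matrices by identifying their corners, and adding the
abelian factor $Y$. The sum of the nine forms $\om$ vanishes on the commutator algebra of
$\Ln/\C z$, so it is a cocycle.

Extend $x$ by zero to $\Ln$. Since $W$ is central in $\Ln$, and $x$ vanishes on
$[\Ln,\Ln]$, this is a derivation. It commutes with $\Ls$. In this section we put
\[
\Lg=(\Ls\times\C x)\ltimes\Ln .
\]

The module $V_i\otimes V_i$ contains the trivial and the adjoint module exactly once, and
does not contain $V_i$. Schur's lemma now gives the following.

\begin{lem}\label{invariants}
Let $\phi\colon\Ln\times\Ln\ra\Lg$ be alternating and $\Ls$-invariant, and let $M,M'$ be
blocks.
\begin{itemize}
\item[(1)] If $M$ and $M'$ have no common end, then $\phi(M,M')=0$.
\item[(2)] If they have exactly one common end, then $\phi(M,M')$ lies in the sum of the
blocks joining the two other ends. Each component is a multiple of the contraction at the
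common end.
\item[(3)] If $M$ is an edge block or $Y$, then
$\phi(b,b')=\om(b,b')(\sigma_M z+\tau_M x)$ on $M$, with scalars $\sigma_M,\tau_M$.
\end{itemize}
\end{lem}

\begin{proof}
Only the absence of components in $\Ls$ in (3) needs an argument. If $i$ is an end of $M$,
then $\Ls_i$ occurs once in $M\otimes M$. It occurs in $S^2M\cong\mathfrak{sp}(M,\om)$, and
hence not in $\Lambda^2M$.
\end{proof}

\begin{lem}\label{hone}
We have $H^1(\Ln,\Lg)^{\Ls}=0$.
\end{lem}

\begin{proof}
An invariant $1$-cocycle $\theta$ acts on each edge block $M$ by a scalar $f_M$. Then
$\theta z=2f_Mz$, so all $f_M$ have a common value $f$. Along the two paths we find that
$\theta$ acts on $W$ by $3f$ and by $5f$. So $f=0$, and $\theta$ vanishes on $z$ and on all
$M_{ij}$. On $Y$ we have $\theta y=\ka y+\ka' x(y)$, and $0=\theta z=2\ka z$. Thus
$\theta=\ka'x$, which is the coboundary of the element $-\ka'x\in\Lg$.
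\end{proof}

\begin{lem}\label{htwo}
We have $H^2(\Ln,\Lg)^{\Ls}=0$.
\end{lem}

\begin{proof}
By complete reducibility it is enough to show that an invariant cocycle $\phi$ is a
coboundary. We proceed in four steps.

\smallskip
{\it Step 1. Let $M_{jk}$ be an edge block. If a block $M\neq M_{jk}$ commutes with
$M_{jk}$, then $\phi(M,M_{jk})=0$.}

By Lemma \ref{invariants} only two cases have to be considered. Either $M$ has ends $i,k$
with $i<j$, or it has ends $j,l$ with $l>k$, on the path containing the edge. In the first
case $\phi(m,b)=\ka\, mb^*\in M_{ij}$ for $m\in M$ and $b\in M_{jk}$, where $b^*$ is the
adjoint of $b$. If $\om(b,b')=0$, then $[b,b']=\phi(b,b')=0$. Equation \eqref{cocycle} for
$(m,b,b')$ then reads
\[
\ka\, m\,(b^*b'-b'^*b)=0 .
\]
Take $b=v\otimes w$ and $b'=v'\otimes w'$, where $v,v'\in V_j$ are not orthogonal, and
$w,w'\in V_k$ are orthogonal and linearly independent. Then $\om(b,b')=0$, while $b^*b'$
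and $b'^*b$ are nonzero multiples of $w\otimes w'$ and $w'\otimes w$. Hence $\ka=0$. The
second case is symmetric, with $\phi(m,b)=\ka\, b^*m$.

\smallskip
{\it Step 2. We may assume that all $\tau_M$ vanish, and that $\phi(z,M)=0$ for every edge
block $M$.}

Write $\phi(z,y)=\ka y+\ka'x(y)$ for $y\in Y$. The invariant map sending $z$ to $x$ and all
blocks to zero has a coboundary with value $x(y)$ at $(z,y)$. So we may assume $\ka'=0$.
Let $b,b'$ lie in an edge block $M$. By Step 1, equation \eqref{cocycle} for $(y,b,b')$
becomes
\[
\om(b,b')\bigl(\tau_M x(y)+\ka y\bigr)=0 .
\]
Hence $\tau_M=\ka=0$. Now take $y,y',y''\in Y$ with $\om(y',y'')\ne0$ and $y\neq 0$
orthogonal to $y'$ and $y''$. Then \eqref{cocycle} gives $\tau_Y=0$.

Finally let $a$ lie in an edge block. Choose $b,b'$ with $\om(b,b')\neq0$ in the middle edge
block of the other path. Then \eqref{cocycle} for $(a,b,b')$ gives $\phi(a,z)=0$.

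\smallskip
{\it Step 3. We may assume that $\phi(a,b)=c(i,j,k)\,ab$ for $a\in M_{ij}$, $b\in M_{jk}$ and
$i<j<k$ on one path.}

By Lemma \ref{invariants} this holds, except that for $(i,k)=(\al,\be)$ there may be an
additional term $c'(j)\,x^{-1}(ab)\in Y$. For $y\in Y$, equation \eqref{cocycle} says
\[
\phi(y,ab)=[\phi(y,a),b]+[a,\phi(y,b)]-[y,\phi(a,b)] .
\]
Starting from Step 1, induction on the distance between $i$ and $k$ gives
$\phi(Y,M_{ik})=0$ for $(i,k)\neq(\al,\be)$. For $(i,k)=(\al,\be)$ we then obtain
\[
\phi(y,w)=-c'(j)\,\om(y,x^{-1}w)\,z,\qquad w\in W .
\]
So $c'(j)$ has the same value for all six inner vertices $j$. We remove it by a multiple of
the coboundary of the map which is $x^{-1}$ on $W$ and zero on the other summands. This
does not affect Step 2.

\smallskip
{\it Step 4. We may assume that all $c(i,j,k)$ and all $\sigma_M$ vanish.}

For $i<j<k<l$ on one path, equation \eqref{cocycle} on $M_{ij}\times M_{jk}\times M_{kl}$
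gives
\[
c(j,k,l)-c(i,k,l)+c(i,j,l)-c(i,j,k)=0 .
\]
Thus $c$ is a simplicial cocycle on the simplex spanned by the vertices of the path, as in
the deformation theory of incidence algebras \cite{GS}. So on each path
\[
c(i,j,k)=f(i,j)+f(j,k)-f(i,k)
\]
for some function $f$. We may add $h(j)-h(i)$ to $f(i,j)$, for any function $h$. Hence the
values of $f$ on the edges can be prescribed. Given $\zeta\in\C$, we prescribe the value
$(\sigma_M+\zeta)/2$ on the edge belonging to $M$. Up to constants independent of $\zeta$,
the number $f(\al,\be)$ is then $3\zeta/2$ on one path and $5\zeta/2$ on the other. Choose
$\zeta$ so that the two values agree. Let $\theta$ act by $f(i,j)$ on $M_{ij}$, by
$(\sigma_Y+\zeta)/2$ on $Y$ and by $\zeta$ on $z$. Subtracting $\delta\theta$ removes all
$c(i,j,k)$ and all $\sigma_M$. It does not change $\phi$ on commuting summands.

\smallskip
After these steps $\phi(M,\Ln)=0$ for every edge block $M$, and $\phi(Y,Y)=0$. By
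\eqref{cocycle} the elements $u$ with $\phi(u,\Ln)=0$ form a subalgebra. It contains the
edge blocks, and hence $z$ and all $M_{ij}$. Therefore $\phi=0$.
\end{proof}

\begin{thm}\label{third}
There is a Lie algebra $\Lg$ of dimension $506$ with $H^2(\Lg,\Lg)=0$ which has a nilpotent
radical, is not perfect, and has no nonzero abelian direct factor. Its center is
one-dimensional. In particular the third class in Theorem \ref{carles}{\rm (2)} is not
empty.
\end{thm}

\begin{proof}
Take the Lie algebra $\Lg$ of this section. Lemmas \ref{hone}, \ref{htwo} and
\ref{reduction}(2) give $H^2(\Lg,\Lg)=0$. The radical $\C x\ltimes\Ln$ is nilpotent, because
$x$ maps $\Ln$ into its center and $x^2=0$. We have $[\Lg,\Lg]=\Ls\ltimes\Ln\neq\Lg$. The
centralizer of $\Ls$ is spanned by $x$ and $z$, and $x$ acts non-trivially on $Y$. So
$Z(\Lg)=\C z$. This lies in $[\Lg,\Lg]$, which excludes a nonzero abelian direct factor.

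Finally $\dim\Ls=80$. The blocks $M_{ij}$ along the two paths have total dimension $121$
and $303$. Here $W$ is counted twice, which accounts for $Y$. Together with $x$ and $z$ we
obtain $80+121+303+2=506$.
\end{proof}

\end{document}
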